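# Affineness and Relevance, One Variable at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monoidal monad $T$ on sets turns an algebra on $A$ into an algebra on $TA$. Parlant, Rot, Silva and Westerbaan proved that $T$ is affine if this construction preserves a one-drop equation, and that it preserves a 2-discerning equation exactly when $T$ is relevant. This note gives shorter proofs of both theorems. The first reduces to the unit law of the monoid $T1$. The second follows by cancelling an injective map. It needs no presentation of $T$, so it treats finitary and infinitary monads together.

## 1 Introduction

Combining two computational effects often means composing two monads. One way to do so is to lift the operations of the inner monad along the outer one and check that their equations survive. For the powerset monad, Gautam [4] found the two obstacles: an equation may drop a variable or duplicate one.

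For a general monoidal monad, equations with neither feature always survive [8]. Dahlqvist, Parlant and Silva [1] showed that *affine* monads also tolerate dropping, and that *relevant* monads tolerate duplication. Parlant, Rot, Silva and Westerbaan [10] then proved converses: preserving one suitable equation already forces affineness or relevance.

Sections 2 and 3 fix the definitions. The converses are then proved as follows.

1. The main theorem, that preservation of a one-drop equation implies affineness, takes one evaluation in a monoid and no auxiliary lemma (Section 4).
2. One calculation gives the theorems of [10] on 2-discerning equations, on $t[x]=t[x\cdot x]$ and on $n$-relevance, which have separate proofs there (Section 5).

Section 6 compares the arguments and records what is borrowed. The sufficient conditions of [1] are reproved in Appendix A, so that each equivalence is established in both directions.

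## 2 Preliminaries

**Monoidal monads.** Throughout, $(T,\eta,\mu)$ is a monoidal monad on $\mathbf{Set}$. This means that $T$ is a lax monoidal functor, with structure maps $\psi\colon TX\times TY\to T(X\times Y)$ and $\eta_1\colon 1\to T1$, and that $\eta$ and $\mu$ are monoidal transformations. Write
$$u\otimes v=\psi(u,v),\qquad e=\eta_1(*).$$
We suppress the brackets in Cartesian products and identify $1\times X$ and $X\times 1$ with $X$. The laws of a lax monoidal functor then read
$$(u\otimes v)\otimes w=u\otimes(v\otimes w),\qquad e\otimes u=u=u\otimes e,\tag{1}$$
$$Tf(u)\otimes Tg(v)=T(f\times g)(u\otimes v).\tag{2}$$
An empty tensor product means $e$. Since $1\times1=1$, the laws (1) make $(T1,\otimes,e)$ a monoid.

**Algebras.** Fix a signature $\Sigma$ of operation symbols of finite arity, constants allowed. An equation is *derivable* from $t_1=t_2$ if it follows by reflexivity, symmetry, transitivity, congruence and substitution. A *model* of $t_1=t_2$ is a $\Sigma$-algebra satisfying it. The *free model* on a set $Z$ consists of the terms with variables in $Z$, modulo derivable equality.

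## 3 Lifting Operations and Equations

A $\Sigma$-algebra $A$ gives a $\Sigma$-algebra $\widehat TA$ with carrier $TA$ and operations
$$\sigma_{\widehat TA}(u_1,\dots,u_m)=T\sigma_A(u_1\otimes\dots\otimes u_m).\tag{3}$$
For the powerset monad this is the familiar $U\cdot V=\{a\cdot b\mid a\in U,\ b\in V\}$.

**Definition 1.** $T$ *preserves* an equation if $\widehat TA$ is a model of it whenever $A$ is.

## 4 Affineness and One-Drop Equations

**Definition 2.** An equation is *one-drop* if some variable occurs exactly once on one side and not at all on the other. It is *strict-drop* if, in addition, neither side repeats a variable.

Thus $x\cdot0=0$ is strict-drop, while $x\cdot(y\cdot y)=y$ is only one-drop.

**Definition 3** ([6]). $T$ is *affine* if $T1=\{e\}$.

**Theorem 4** ([1]; see Appendix A). *If $T$ is affine, it preserves all strict-drop equations.*

**From one equation to affineness.** The main theorem is the following converse.

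**Theorem 5** ([10]). *If $T$ preserves a one-drop equation, then $T$ is affine.*

*Proof.* The one-element algebra satisfies the equation, so $\widehat T1$ does too. By (3), every operation of $\widehat T1$ multiplies its arguments in the monoid $T1$. The value of a term is therefore the product of the values of its variable occurrences.

Let $x$ occur once on one side and not on the other, and let $u\in T1$. Give $x$ the value $u$ and all other variables the value $e$. One side evaluates to $u$ and the other to $e$. Hence $u=e$. ∎

With Theorem 4, this shows that a strict-drop equation is preserved if and only if $T$ is affine. The proof only uses that the equation holds in $\widehat T1$, so it also gives that stronger form of the statement in [10].

**Remark 6.** The hypothesis "exactly once" cannot be omitted. The monad $TX=\mathbb Z_2\times X$ is not affine, but it preserves $x\cdot x=y\cdot y$, because $(g,a)\cdot(g,a)=(0,a\cdot a)$.

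## 5 Relevance and Discerning Equations

**Definition 7.** Let $t_1$ be a term whose variables are $x,y_1,\dots,y_m$, each occurring once. Let $s(x,x')$ be a term whose variables are $x,x',y_1,\dots,y_m$, each occurring once. The equation $t_1=s(x,x)$ is *2-discerning* if $s(x,x')=s(x',x)$ is not derivable from it.

For instance, $x=x\cdot x$ is 2-discerning, since idempotence does not imply commutativity. Write $\Delta^n\colon X\to X^n$ for the diagonal.

**Definition 8** ([5, 6, 10]). For $n\geq2$, the monad $T$ is *$n$-relevant* if $u^{\otimes n}=T\Delta^n(u)$ for every set $X$ and every $u\in TX$. It is *relevant* if it is 2-relevant.

**Theorem 9** ([1]; see Appendix A). *If $T$ is relevant, it preserves all equations whose two sides contain the same variables.*

**From one equation to relevance.** As in Section 4, all variables but one will take values in the image of $\eta$. Let $A$ be an algebra. Call some variables *parameters*, and give each parameter $y$ a value $r(y)\in A$. For a term $t$, list the occurrences of the remaining variables from left to right as $z_1,\dots,z_k$, with repetitions. Let
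$$t^r\colon A^k\to A$$
evaluate $t$ with the parameters set to $r$ and the $i$-th listed occurrence set to the $i$-th argument.

**Lemma 10.** *Let $w$ be a valuation in $TA$ with $w(y)=\eta(r(y))$ for every parameter $y$. The value of $t$ in $\widehat TA$ under $w$ is*
$$Tt^r\bigl(w(z_1)\otimes\dots\otimes w(z_k)\bigr).$$

*Proof.* Use induction on $t$. For a parameter, the claim is naturality of $\eta$. For any other variable, $t^r$ is the identity. For $t=\sigma(s_1,\dots,s_m)$ we have $t^r=\sigma_A\circ(s_1^r\times\dots\times s_m^r)$, and the claim follows from (3), (2) and (1). ∎

**Proposition 11.** *Let $x$ occur once in $t_1$ and $n\ge2$ times in $t_2$, and take all other variables as parameters. Suppose that for every set $X$ there are a model $A$ of $t_1=t_2$, parameter values $r$ and a map $j\colon X\to A$ such that*
$$p=t_2^r\circ j^n\colon X^n\to A$$
*is injective. If $T$ preserves $t_1=t_2$, then $T$ is $n$-relevant.*

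*Proof.* Let $u\in TX$. Since $A$ is a model, $t_1^r\circ j=p\circ\Delta^n$. In $\widehat TA$, give $x$ the value $Tj(u)$ and each parameter $y$ the value $\eta(r(y))$. By Lemma 10 and (2), the equation $t_1=t_2$ becomes
$$Tp\bigl(T\Delta^n(u)\bigr)=Tp\bigl(u^{\otimes n}\bigr).$$
It remains to cancel $Tp$. Since $p$ is injective, there is a map $h\colon A\to T(X^n)$ with $h\circ p=\eta$; outside the image of $p$, give it the value $u^{\otimes n}$. Then $\mu\circ Th\circ Tp=\mu\circ T\eta=\mathrm{id}$, so $Tp$ is injective. ∎

**Theorem 12** ([10]). *A 2-discerning equation is preserved by $T$ if and only if $T$ is relevant.*

*Proof.* Sufficiency is Theorem 9. For necessity, let $A$ be the free model on $X\sqcup\{y_1,\dots,y_m\}$, with $j$ and $r$ picking out the generators. By Proposition 11 it is enough to show that $p(a,b)=[s(a,b)]$ is injective on $X^2$.

Suppose $p(a,b)=p(c,d)$, so that $s(a,b)=s(c,d)$ is derivable. The given equation has the same variables on both sides, and every rule of derivation keeps this property. Hence $\{a,b\}=\{c,d\}$. If $(a,b)\ne(c,d)$, then $a\ne b$ and $(c,d)=(b,a)$, which contradicts Definition 7. ∎

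**Other duplications.** The remaining characterisations in [10] only require a choice of model. In part 1 below, the context may contain constants and may repeat its variables.

**Corollary 13.**

1. *Let $t[-]$ be a term with one hole and no occurrence of $x$. Then $T$ preserves $t[x]=t[x\cdot x]$ if and only if $T$ is relevant.*
2. *Let $f$ have arity $n\geq 2$. Then $T$ preserves $x=f(x,\dots,x)$ if and only if $T$ is $n$-relevant.*

*Proof.* (1) Sufficiency is Theorem 9. For necessity, give $X^2$ the associative product $(a,b)(c,d)=(a,d)$, and adjoin a unit to obtain an idempotent monoid $A$. Interpret every symbol as the product of its arguments. This is a model of the equation. Set every parameter to the unit and put $j(a)=(a,a)$. Then $p(a,b)=(a,b)$, so Proposition 11 applies.

(2) If $T$ is $n$-relevant and $A$ is a model, then
$$f_{\widehat TA}(u,\dots,u)=Tf_A(u^{\otimes n})=T(f_A\circ\Delta^n)(u)=u.$$
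For necessity, take $A=(X\sqcup1)^n$ with $f_A(a_1,\dots,a_n)=(\pi_1a_1,\dots,\pi_na_n)$, and interpret the other symbols arbitrarily. This is a model. For $j(a)=(a,\dots,a)$, the map $p$ is the inclusion $X^n\subseteq A$, so Proposition 11 applies. ∎

## 6 Related work

The closest work is [10], to which Theorems 5 and 12 and the substance of Corollary 13 are due. Its proofs are the only earlier ones I know. Parlant's thesis [9] also treats preservation, but I have not compared its proofs with those given here.

The proof of Theorem 5 in [10] splits the interpretation of a term into a rearrangement and an evaluation, and uses the residual diagrams of [1]. It then needs two coherence lemmas for unitors, a technical lemma with two further diagram chases, and a final cancellation. The choice of the one-element algebra is theirs, and so is the valuation $(u,e,\dots,e)$, which appears there as the morphism $\mathrm{id}\times\eta_1^n$. The simplification is to compute directly in the monoid $T1$, which makes all of those intermediate steps unnecessary. The monoid itself is well known; see Kock [7] and Fritz, Gadducci, Perrone and Trotta [2].

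The proof of Theorem 12 in [10] presents $T$ by operations and equations, and characterises relevance by a matrix identity for each operation. It is written for finitary monads, with the general case described as similar. The free model and the use of the distinct terms $s(a,b)$ come from that proof. Cancelling $Tp$ replaces the presentation and the matrix characterisation. The fact used to justify distinctness, that equations with the same variables on both sides have only such consequences, is classical in the theory of regular identities; see Płonka [11].

Lemma 10 is a version with parameters of the term factorisation in [1]. The operations built from projections in Corollary 13 are used in [10] for idempotence, and the binary one defines the usual rectangular band. Adjoining a unit to it takes the place of the string-diagram construction used in [10] for general contexts.

More recently, Fujii, Tsai, Montacute and Hasuo [3] have unified commutativity, affineness and relevance as invariance under structural rules, and have constructed distributive laws from these hypotheses.

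## 7 Conclusions and Future work

Both converses come from letting one variable range over $TA$ while the others stay in the image of $\eta$. A dropped variable then gives $u=e$, and a duplicated one gives $u\otimes u=T\Delta^2(u)$ after a cancellation.

The proof of Theorem 5 does not use $\mu$, so it applies to any lax monoidal functor on sets. The cancellation in Proposition 11 extends a map along an injection, which is not possible in every category. It would be useful to know what should replace this step for monads on other Cartesian categories.

## References

[1] F. Dahlqvist, L. Parlant and A. Silva. Layer by layer – combining monads. *ICTAC 2018*. arXiv:1712.01113.

[2] T. Fritz, F. Gadducci, P. Perrone and D. Trotta. Weakly Markov categories and weakly affine monads. *CALCO 2023*. arXiv:2303.14049.

[3] S. Fujii, Y. C. Tsai, Y. Montacute and I. Hasuo. Monads and distributive laws in substructural contexts. *LICS 2026*. Extended version: arXiv:2605.13533.

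[4] N. D. Gautam. The validity of equations of complex algebras. *Archiv für mathematische Logik und Grundlagenforschung* 3, 1957.

[5] B. Jacobs. Semantics of weakening and contraction. *Annals of Pure and Applied Logic* 69, 1994.

[6] A. Kock. Bilinearity and Cartesian closed monads. *Mathematica Scandinavica* 29, 1971.

[7] A. Kock. Commutative monads as a theory of distributions. *Theory and Applications of Categories* 26, 2012. arXiv:1108.5952.

[8] E. Manes and P. Mulry. Monad compositions I: general constructions and recursive distributive laws. *Theory and Applications of Categories* 18, 2007.

[9] L. Parlant. *Monad Composition via Preservation of Algebras*. PhD thesis, University College London, 2020.

[10] L. Parlant, J. Rot, A. Silva and B. Westerbaan. Preservation of equations by monoidal monads. *MFCS 2020*, LIPIcs 170, article 77. Full version: arXiv:2001.06348.

[11] J. Płonka. On a method of construction of abstract algebras. *Fundamenta Mathematicae* 61, 183–189, 1967.

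## A Details of Sections 4 and 5

The sufficient conditions use one further standard fact: every monoidal monad on $\mathbf{Set}$ is symmetric [1, Section 3.1], that is,
$$T\mathsf{swap}(u\otimes v)=v\otimes u.\tag{4}$$
The argument below is that of [1], written with elements.

*Proof of Theorems 4 and 9.* Let $A$ be a model of an equation $t_1=t_2$ whose variables are $x_1,\dots,x_m$. Give these variables values $u_1,\dots,u_m\in TA$, and put $U=u_1\otimes\dots\otimes u_m$. For a list of indices $I=(i_1,\dots,i_k)$, let $\delta_I=\langle\pi_{i_1},\dots,\pi_{i_k}\rangle\colon A^m\to A^k$. Call $I$ *good* if
$$T\delta_I(U)=u_{i_1}\otimes\dots\otimes u_{i_k}.$$
The list $(1,\dots,m)$ is good. Applying $T(\mathrm{id}\times g\times\mathrm{id})$ to both sides and using (2) shows that a good list stays good under the following moves:

- exchanging adjacent entries, by (4), with $g=\mathsf{swap}$;
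- deleting an entry when $T$ is affine, with $g\colon A\to1$, since then $Tg(u)=e$;
- doubling an entry when $T$ is relevant, with $g=\Delta^2$.

Let $I_\ell$ list the indices of the variable occurrences of $t_\ell$, for $\ell=1,2$. In Theorem 4, both lists arise from $(1,\dots,m)$ by exchanges and deletions. In Theorem 9, they arise by exchanges and doublings. In either case both are good.

By Lemma 10 with no parameters, the value of $t_\ell$ in $\widehat TA$ is therefore $T(t_\ell^{\varnothing}\circ\delta_{I_\ell})(U)$. The map $t_\ell^{\varnothing}\circ\delta_{I_\ell}\colon A^m\to A$ is the term function of $t_\ell$ in $A$. The two term functions agree because $A$ is a model, so the two values agree. ∎
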